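# A short proof of the triviality criterion for Bogomolov multipliers of $p$-groups of maximal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Alcober and Jezernik proved that a $p$-group $G$ of maximal class and order $p^n$ has trivial Bogomolov multiplier if and only if $[P_1,P_1]=[P_1,P_{n-2}]$. We give a short elementary proof. Both implications come from one lemma, which decides when the Bogomolov multiplier of a finite group restricts injectively to a normal subgroup of prime index.

## 1. Introduction

The Bogomolov multiplier $B_0(G)$ of a finite group $G$ consists of the classes in $H^2(G,\mathbb C^*)$ that vanish on every abelian subgroup of $G$. It is an obstruction to Noether's problem [2].

Let $G$ be a $p$-group of maximal class and order $p^n$, with $n\ge4$. Put $P_i=\gamma_i(G)$ for $i\ge2$, and $P_1=C_G(P_2/P_4)$.

**Theorem** (Fernández-Alcober and Jezernik [3, Theorem 1.1]). *$B_0(G)=0$ if and only if $[P_1,P_1]=[P_1,P_{n-2}]$.*

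**Previous work.** Groups of order $p^5$ were treated by Hoshi, Kang and Kunyavskiĭ [4] and by Moravec [10]. The only proof of the general theorem that I know is the one in [3], which uses Moravec's curly exterior square and Hopf-type formula [9].

For nonvanishing, that proof starts from a presentation of $G$ and establishes, in five steps, an isomorphism $B_0(G)\cong(P_1\curlywedge P_1)_{\langle s\rangle}$ under additional hypotheses. It then reduces to that case by passing to a quotient. For vanishing, it combines Bogomolov's theorem on abelian-by-cyclic groups [2, Lemma 4.9], a vanishing criterion of Jezernik and Moravec [6, Corollary 4.1], and a collection argument in $G\curlywedge G$.

**What is new.** We prove the full theorem, for all $p$ and all $n\ge 4$, from the description of $H^2$ by central extensions. The new ingredient is Lemma 1, which reduces both implications to asking which elements of $P_1$ commute with an element outside $P_1$. We use no presentation of $G$, no exterior square of a nonabelian group, and no earlier theorem on Bogomolov multipliers. When $B_0(G)\ne0$, the proof builds a nonzero class from a single linear character of $P_1$. The finer isomorphism of [3] is neither used nor reproved.

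Like [3], we use Blackburn's theorem on two-step centralizers. We need only a special case, which is proved directly in Section 4.

**Notation.** We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. A *character* is a homomorphism to $\mathbb C^*$.

## 2. Two lemmas

The group $H^2(G,\mathbb C^*)$ classifies central extensions $1\to\mathbb C^*\to E\to G\to1$. Since a divisible subgroup of an abelian group is a direct factor:

**(E1)** $E$ splits if and only if $E'\cap\mathbb C^*=1$.

Applying this to abelian subgroups gives the usual description of $B_0$ (compare [7, 9]):

**(E2)** The class of $E$ lies in $B_0(G)$ if and only if every abelian subgroup of $G$ has abelian preimage in $E$. Equivalently, no commutator $[a,b]\neq1$ of $E$ lies in $\mathbb C^*$.

**Lemma 1.** *Let $M$ be a normal subgroup of prime index $p$ in a finite group $G$. Put*
$$C=\langle\, C_M(g) : g\in G\setminus M\,\rangle,\qquad D=\{x\in M : [x,G]\le M'\}.$$
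*Then $CM'\le D$, and the restriction map $B_0(G)\to B_0(M)$ is injective if and only if $CM'=D$.*

*Proof.* The quotient $D/M'$ is the intersection of $M/M'$ with the centre of $G/M'$. For any $g\notin M$ we have $G=\langle g\rangle M$, so an element $x\in M$ lies in $D$ exactly when $[x,g]\in M'$. In particular $CM'\le D$.

Fix $s\in G\setminus M$. Every element outside $M$ has a power in $sM$, so $C$ is generated by the subgroups $C_M(g)$ with $g\in sM$.

Let $E$ be a central extension of $G$ by $\mathbb C^*$ that splits over $M$. Identify the preimage of $M$ with $M\times\mathbb C^*$, and let $t\in E$ be a lift of $s$. Conjugation by $t$ has the form
$$(x,\lambda)^t=(x^s,\chi(x)\lambda)\tag{1}$$
for a character $\chi$ of $M$. We make three observations.

**(a)** *The class of $E$ lies in $B_0(G)$ if and only if $\chi(C)=1$.*

A lift of $g\in sM$ conjugates $(x,\lambda)$ to $(x^g,\chi(x)\lambda)$. So for $x\in C_M(g)$, the lifts of $x$ and $g$ commute exactly when $\chi(x)=1$. Every abelian subgroup $A\le G$ is generated by $A\cap M$, whose preimage is abelian, and at most one element of $sM$. Now apply (E2).

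**(b)** *$E$ splits if and only if $\chi(D)=1$.*

Modulo its derived subgroup $M'\times1$, the group $M\times\mathbb C^*$ is abelian. On this quotient $u\mapsto[u,t]$ is an endomorphism, with image $E'/(M'\times 1)$. Hence
$$E'=\{([x,s]y,\ \chi(x)) : x\in M,\ y\in M'\}.$$
Thus $E'\cap\mathbb C^*=\chi(D)$, and (E1) applies.

**(c)** *Every character $\chi$ of $M$ with $\chi(C)=1$ arises from some $E$.*

Let $\sigma$ be the automorphism of $M\times\mathbb C^*$ given by the right side of (1). For $g\notin M$ we have $g^p\in C_M(g)$, so $\chi(g^p)=1$. The identity
$$(sx)^p=s^p\,x^{s^{p-1}}\cdots x^{s}x$$
then gives $\chi(x^{s^{p-1}}\cdots x^sx)=1$ for all $x\in M$. Hence $\sigma$ fixes $u=(s^p,1)$, and $\sigma^p$ is conjugation by $u$. Form $(M\times\mathbb C^*)\rtimes\langle t\rangle$, where $t$ has infinite order and acts as $\sigma$. The element $t^pu^{-1}$ is central, and factoring it out gives the required $E$.

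By (a)–(c), restriction has a nonzero kernel exactly when some character of $M$ is trivial on $C$ but not on $D$. This happens exactly when $CM'\neq D$. ∎

The next lemma is a special case of [6, Corollary 4.1]. Here is a direct proof.

**Lemma 2.** *If $M$ is a finite $p$-group with $|M'|\le p$, then $B_0(M)=0$.*

*Proof.* Let $E$ represent a class in $B_0(M)$. Since $M'\le Z(M)$, (E2) gives $E'\le Z(E)$. So for each $a\in E$ the map $x\mapsto[a,x]$ is a homomorphism. Its image $[a,E]$ consists of commutators, and so meets $\mathbb C^*$ trivially by (E2). It therefore embeds in $M'$ and has order at most $p$.

If $a,b\in E$ are noncentral, choose $c\notin C_E(a)\cup C_E(b)$; no group is a union of two proper subgroups. Then
$$[a,E]=\langle[a,c]\rangle=[c,E]=\langle[b,c]\rangle=[b,E].$$
Hence $E'=[a,E]$ for some $a\in E$, and $E$ splits by (E1). ∎

## 3. Proof of the theorem

We use the following elementary properties of a group of maximal class [5, III.14]. Each factor of the series $G>P_1>\dots>P_n=1$ has order $p$, we have $[P_i,G]=P_{i+1}$, and the $P_i$ are the only normal subgroups of $G$ contained in $P_1$.

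Since $P_1/P_2$ is cyclic, $P_1'=[P_1,P_2]\le P_4$. So $P_1'=P_m$ with $4\le m\le n$. We also need:

**(B)** If $m\le n-2$, then $[P_1,P_{m-1}]\le P_{m+1}$.

This is a special case of Blackburn's theorem [1] that $[P_1,P_i]\le P_{i+2}$ for $1\le i\le n-3$. A direct proof is in Section 4.

Apply Lemma 1 with $M=P_1$. Then $M'=P_m$ and $C\le D=P_{m-1}$.

**Suppose that $P_1'=[P_1,P_{n-2}]$.** Then $m\ge n-1$. Choose $x\in P_{m-1}\setminus P_m$. If $m=n$, then $x$ is central in $G$. If $m=n-1$, then $x$ has at most $p$ conjugates, and $P_1$ does not centralize $x$ because $[P_1,P_{n-2}]\ne1$. In both cases $C_G(x)\not\le P_1$. So $x\in C$ and $CM'=D$. By Lemma 1, $B_0(G)$ embeds in $B_0(P_1)$, which is zero by Lemma 2.

**Suppose that $P_1'\ne[P_1,P_{n-2}]$.** Then $m\le n-1$, and
$$[P_1,P_{m-1}]\le P_{m+1}.$$
For $m=n-1$ this is the hypothesis, and for $m\le n-2$ it is (B). If some $x\in P_{m-1}\setminus P_m$ commuted with an element outside $P_1$, then $x$ would be central modulo $P_{m+1}$. That would give $P_m=[P_{m-1},G]\le P_{m+1}$, which is false. Hence $C\le P_m$, so $CM'\ne D$. By Lemma 1, $B_0(G)\ne0$. ∎

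## 4. A direct proof of (B)

A reader content to quote Blackburn's theorem may skip this section.

Suppose that $m\le n-2$ and $[P_1,P_{m-1}]\not\le P_{m+1}$. After factoring out $P_{m+2}$, we may assume that $|P_m|=p^2$ and $P_m\cap Z(G)=P_{m+1}$.

On $V=P_1/P_m$, commutation defines a $G$-invariant alternating bilinear form with values in $P_m/P_{m+1}\cong\mathbb F_p$. Its radical is $G$-invariant and does not contain $P_{m-1}/P_m$, so it is trivial. Thus $V$ is a symplectic space over $\mathbb F_p$, of dimension $m-1=2k$. Since $m\ge4$, we have $k\ge2$.

For $s\in G\setminus P_1$, we have $(s-1)^p=s^p-1=0$ on $V$. On the other hand, $V(s-1)^j=P_{j+1}/P_m\neq0$ for $0\le j<2k$. Therefore $2k\le p$, and in particular $p\nmid k$.

Lift a symplectic basis of $V$ to generators $a_1,b_1,\dots,a_k,b_k$ of $P_1$. Given $c\in\{a_j,b_j\}$, choose $i\ne j$. The commutators $[a_i,c]$ and $[b_i,c]$ lie in the central subgroup $P_{m+1}$. By the three subgroups lemma, $c$ centralizes $\langle[a_i,b_i]\rangle P_{m+1}=P_m$. So $P_m\le Z(P_1)$, and commutation induces a $G$-equivariant homomorphism $\Lambda^2V\to P_m$.

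The element $\sum_i\bar a_i\wedge\bar b_i\in\Lambda^2V$ does not depend on the symplectic basis, so $G$ fixes it. Its image $\prod_i[a_i,b_i]$ therefore lies in $P_m\cap Z(G)=P_{m+1}$. But this product represents $k\neq0$ in $P_m/P_{m+1}\cong\mathbb F_p$, a contradiction. ∎

## 5. A remark on the kernel of restriction

The proof of Lemma 1 gives slightly more:
$$\ker\bigl(B_0(G)\to B_0(M)\bigr)\cong\operatorname{Hom}(D/CM',\mathbb C^*).$$
Indeed, $t$ can be rescaled so that $t^p=(s^p,1)$, so $\chi$ determines the class of $E$. The Baer sum of extensions corresponds to the product of characters. By (a) and (c), this defines a homomorphism from $\operatorname{Hom}(M/CM',\mathbb C^*)$ onto the kernel of restriction. By (b), it kills exactly the characters that are trivial on $D$.

For a group of maximal class with $B_0(G)\ne0$, the kernel of $B_0(G)\to B_0(P_1)$ therefore has order $p$. It is generated by the extension (1), for any character $\chi$ of $P_1$ that is nontrivial on $P_{m-1}$.

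The passage from $E$ to $\chi$ is a concrete form of the classical Hochschild–Serre map into $H^1(G/M,\operatorname{Hom}(M,\mathbb C^*))$. For earlier uses of the Hochschild–Serre sequence in the study of $B_0$, see [4, 8].

## References

1. N. Blackburn, *On a special class of $p$-groups*, Acta Math. 100 (1958), 45–92.
2. F. A. Bogomolov, *The Brauer group of quotient spaces by linear group actions*, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987), 485–516.
3. G. A. Fernández-Alcober and U. Jezernik, *Bogomolov multipliers of $p$-groups of maximal class*, arXiv:1609.03525.
4. A. Hoshi, M. Kang and B. E. Kunyavskiĭ, *Noether's problem and unramified Brauer groups*, arXiv:1202.5812.
5. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
6. U. Jezernik and P. Moravec, *Universal commutator relations, Bogomolov multipliers, and commuting probability*, arXiv:1307.6533.
7. U. Jezernik and P. Moravec, *Commutativity preserving extensions of groups*, arXiv:1510.01536.
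8. M. Kang, *Bogomolov multipliers and retract rationality for semi-direct products*, arXiv:1207.5867.
9. P. Moravec, *Unramified Brauer groups of finite and infinite groups*, Amer. J. Math. 134 (2012); arXiv:1203.3190.
10. P. Moravec, *Groups of order $p^5$ and their unramified Brauer groups*, arXiv:1203.3289.
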